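\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\grad}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\renewcommand{\phi}{\varphi}
\newcommand{\loc}{_{\rm loc}}
\newcommand{\Wp}{W^{1,p}}
\newcommand{\setm}{\setminus}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{The Caccioppoli inequality characterizes quasiminimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
We prove that a Sobolev function is a quasiminimizer of the $p$-energy if
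and only if it satisfies the Caccioppoli inequality for all levels and all
cutoff functions. This holds for all $p>1$, in all dimensions $n$, and also for
vector-valued functions and for quasisub- and quasisuperminimizers.
We deduce characterizations by a differential inequality, by a capacitary
estimate and, for $p>n$, by an estimate on balls.
It follows that a quasiminimizer with exponent $p>n$ is a quasiminimizer with
every exponent $q\in(n,p+\eps)$, and that $\infty$-harmonic functions are
quasiminimizers with every exponent $q>n$. This yields $W^{1,q}$-estimates for
the Dirichlet problem in arbitrary bounded open sets, far below the natural
exponent.}

\section{Introduction}

Fix $1<p<\infty$, write $p'=p/(p-1)$, and let $\Om$ be an open subset of $\R^n$.
Given $Q\ge1$, we call $u\in\Wp\loc(\Om)$ a \emph{$Q$-quasiminimizer}
(\emph{with exponent $p$}) if every $\phi\in\Wp_0(\Om)$ satisfies
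\begin{equation}\label{eq-qm}
 \int_{\phi\ne0}|\grad u|^p\,dx\le Q\int_{\phi\ne0}|\grad(u+\phi)|^p\,dx .
\end{equation}
Allowing only $\phi\le0$ defines \emph{quasisubminimizers}, and allowing only
$\phi\ge0$ defines \emph{quasisuperminimizers}. Thus $u$ is a quasiminimizer
exactly when $u$ and $-u$ are quasisubminimizers.
Functions are real-valued unless we say otherwise.

The notion goes back to Giaquinta and Giusti~\cite{GG1}, \cite{GG2}, who
used it to derive regularity for variational integrals, elliptic
equations and systems from one common inequality.
Harnack's inequality is due to DiBenedetto--Trudinger~\cite{DT}, and the theory
was carried over to metric spaces by Kinnunen--Shanmugalingam~\cite{KS}.
Kinnunen--Martio~\cite{KM} built a potential theory on quasisuperminimizers.
Its basic operations, taking minima and pasting, were studied by
Bj\"orn--Martio~\cite{BM} and Bj\"orn--Bj\"orn--Korte~\cite{BBK}.

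A recurring obstacle is that it is hard to tell which functions are
quasiminimizers. There is no equation to check, and the set of integration
in~\eqref{eq-qm} varies with $\phi$. The examples in~\cite{BBK} were placed on
the real line because in higher dimensions optimal constants $Q>1$ were available only for the
power-type functions of Bj\"orn--Bj\"orn~\cite{BBpower}.
On the line there is a complete description.

\begin{thm}\label{thm-MS}
\textup{(Martio--Sbordone~\cite{MS})}
A function $u\in\Wp\loc$ on an interval is a quasiminimizer if and only if it is
monotone and $|u'|$ satisfies a reverse H\"older inequality with exponent $p$,
uniformly on compact subintervals. In that case there is $\eps>0$ such that
$u$ is a quasiminimizer with every exponent $q\in(1,p+\eps)$.
\end{thm}

The aim of this paper is to describe quasiminimizers in all dimensions.
Much of their regularity theory uses~\eqref{eq-qm} only through one of its
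consequences, the Caccioppoli inequality. Our main result is that nothing is
lost in this step.

\begin{thm}\label{thm-main}
For $u\in\Wp\loc(\Om,\R^m)$, $m\ge1$, the following are equivalent\/\textup{:}
\begin{enumerate}
\item[\textup{(a)}] $u$ is a $Q$-quasiminimizer for some $Q$.
\item[\textup{(b)}] There is $K>0$ such that for all $k\in\R^m$ and
$\eta\in C_0^\infty(\Om)$,
\[
 \int_\Om|\eta|^p|\grad u|^p\,dx\le K^p\int_\Om|u-k|^p|\grad\eta|^p\,dx .
\]
\item[\textup{(c)}] There is $K>0$ such that for every $k\in\R^m$ some vector field
$\sigma_k\in L^{p'}\loc(\Om,\R^n)$ satisfies, in the sense of distributions,
\[
 K\Div(|u-k|\sigma_k)\ge|\grad u|^p+(p-1)|\sigma_k|^{p'} .
\]
\end{enumerate}
The same constants $K$ are admissible in \textup{(b)} and \textup{(c)}, and the
optimal constants satisfy $K\le CQ$ and $Q\le e^{CK}$, where $C=C(p,m)$.

For $m=1$, the same statements characterize quasisubminimizers if
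$|u-k|$ and $\grad u$ are replaced by $(u-k)_+$ and $\grad(u-k)_+$.
\end{thm}

The implication (a) $\Rightarrow$ (b) is due to Tolksdorf~\cite{T}, see also
DiBenedetto--Gianazza~\cite{DG}. As far as we know, the converse is new. We do
not know whether the exponential bound on $Q$ is necessary.

Condition (c) is a substitute for the missing Euler--Lagrange equation.
If $u$ solves a uniformly elliptic equation
$\Div\mathcal{A}(x,\grad u)=0$ of $p$-Laplace type, then (c) holds with
$\sigma_k=\operatorname{sgn}(u-k)\mathcal{A}(x,\grad u)$. General quasiminimizers
are thus obtained by letting the flux depend on the level $k$.

Our second result removes the weight $|u-k|^p$ from (b).
Let $u\in\Wp\loc(\Om)$ be continuous and let $G\subset\R^n$ be open, not necessarily
contained in $\Om$. A \emph{branch} of $u$ in $G$ is a function
$f=(u-k)\chi_A$, where $k\in\R$ and $A\Subset\Om$ is a union of components of
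$\{x\in G\cap\Om:u(x)>k\}$. For compact $E\subset G$ let
\[
 \cp_p(E,G)=\inf\int_{\R^n}|\grad\zeta|^p\,dx,
\]
where $\zeta\in\Wp\loc(\R^n)$ ranges over the continuous functions with $\zeta=1$ on
$E$ and $\zeta=0$ outside $G$. For bounded $G$ this is the usual variational capacity.

\begin{thm}\label{thm-branch}
A continuous function $u\in\Wp\loc(\Om)$ is a $Q$-quasisubminimizer for some $Q$
if and only if there is $K$ such that
\begin{equation}\label{eq-cap}
 \int_E|\grad f|^p\,dx\le K^p\Bigl(\sup_G f\Bigr)^p\cp_p(E,G)
\end{equation}
for all open $G$, all compact $E\subset G$ and all branches $f$ of $u$ in $G$.

If $p>n$, then this holds if and only if there is $K'$ such that
\begin{equation}\label{eq-ball}
 \biggl(\frac1{|B|}\int_B|\grad f|^p\,dx\biggr)^{1/p}\le\frac{K'}{r}\sup_{2B}f
\end{equation}
for all balls $B=B(x,r)\subset\R^n$ and all branches $f$ of $u$ in $2B$.
The constants $Q$, $K$ and $K'$ are bounded in terms of each other, $n$ and $p$.
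\end{thm}

Apart from the use of branches, \eqref{eq-ball} is a weak form of the inequality defining
the De Giorgi classes. For $p>n$ it plays the role of the reverse H\"older
inequality in Theorem~\ref{thm-MS}, and it allows us to change the exponent.
Recall that a closed set $X$ is \emph{uniformly $p$-fat} if
$\cp_p(X\cap\overline{B(x,r)},B(x,2r))\ge c_0r^{n-p}$ for some $c_0>0$ and all $x\in X$ and $r>0$.

\begin{thm}\label{thm-exp}
Let $u$ be a $Q$-quasiminimizer with exponent $p$ in $\Om$. Then $u$ is a
$Q'$-quasiminimizer with exponent $q$ in $\Om$ in each of the following cases\/\textup{:}
\begin{enumerate}
\item[\textup{(a)}] $p>n$ and $n<q<p+\eps$\textup{;}
\item[\textup{(b)}] $n-1<p\le n$, $\R^n\setm\Om$ is uniformly $p$-fat and $|q-p|<\eps$.
\end{enumerate}
Here $\eps>0$ depends only on $n$, $p$, $Q$ and, in \textup{(b)}, on $c_0$, while $Q'$ depends also on $q$.
Part \textup{(a)} holds for quasisub- and quasisuperminimizers as well.

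Moreover, every $\infty$-harmonic function in $\Om$ is a $Q'$-quasiminimizer with exponent $q$
whenever $n<q<\infty$, with $Q'$ depending only on $n$ and $q$.
\end{thm}

For $n=1$, part (a) is the second half of Theorem~\ref{thm-MS}. In simply connected plane
domains, (a) and (b) together cover all $p>1$.
The following consequence appears to be new already for $p$-harmonic functions.

\begin{cor}\label{cor-Dir}
Let $\Om$ be bounded and $u\in C(\overline\Om)$. Assume that either $u$ is a
$Q$-quasiminimizer in $\Om$ with exponent $p>n$ and $n<q<p+\eps$, or $u$ is
$\infty$-harmonic in $\Om$ and $n<q<\infty$.
If $g\in C(\overline\Om)\cap W^{1,q}(\Om)$ and $u=g$ on $\partial\Om$, then
$u-g\in W^{1,q}_0(\Om)$ and
\[
 \int_\Om|\grad u|^q\,dx\le Q'\int_\Om|\grad g|^q\,dx,
\]
with $\eps$ and $Q'$ as in Theorem~\ref{thm-exp}. In particular, $Q'$ is independent of $\Om$.
\end{cor}

For equations of $p$-Laplace type, such estimates are known when $q$ is close to $p$, see
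Kilpel\"ainen--Koskela~\cite{KK}, Iwaniec--Sbordone~\cite{IS} and
Adimurthi--Phuc~\cite{AP}. Here $q$ may even be smaller than $p-1$. In contrast,
Schikorra~\cite{Sch} showed that the corresponding estimate for a right-hand side in
divergence form fails when $q$ is close to $p-1$, $p>2$.
The corollary also says that the $\infty$-harmonic extension is almost optimal in
all the spaces $W^{1,q}$, $q>n$, at once. Shvartsman~\cite{Shv} proved a result of this
kind for extensions of Whitney type from closed sets.

Theorem~\ref{thm-main} is proved in Sections~\ref{sect-conv} and~\ref{sect-div},
Theorem~\ref{thm-branch} in Section~\ref{sect-cap}, and Theorem~\ref{thm-exp} and its corollary in
Section~\ref{sect-exp}. In Section~\ref{sect-ex} we show that the bounds $p>n$ in
Theorem~\ref{thm-branch} and $q>n$ in Theorem~\ref{thm-exp}\,(a) are sharp, and that
Theorem~\ref{thm-exp}\,(b) fails for $p=2\le n-1$.

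\section{The converse of the Caccioppoli inequality}\label{sect-conv}

In this section we show that (a) and (b) in Theorem~\ref{thm-main} are equivalent.
To treat both versions together, we let $f=u-k$ in the case of quasiminimizers and
$f=(u-k)_+$ in the case of quasisubminimizers. Then (b) reads
\begin{equation}\label{eq-Cacc}
 \int|\eta|^p|\grad f|^p\,d x\le K^p\int|f|^p|\grad\eta|^p\,dx .
\end{equation}
By mollification, \eqref{eq-Cacc} extends to Lipschitz functions $\eta$ with compact support in $\Om$.
We shall often use that the gradient of a Sobolev function vanishes a.e.\ on each of its level sets.
For completeness, we begin with Tolksdorf's implication.

\begin{proof}[Proof of \textup{(a) $\Rightarrow$ (b)}]
Let $\eta\ge0$ be Lipschitz with compact support, and define $0<a<1$ by $a^{-p}-1=2^{-p}/Q$.
For $t>0$ put
\[
 \theta=\min\Bigl\{\frac{(\eta-at)_+}{(1-a)t},1\Bigr\}
 \quad\text{and}\quad \phi=-\theta f .
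\]
On $\{\phi\ne0\}$ we have $\grad u=\grad f$ and
$|\grad(u+\phi)|\le(1-\theta)|\grad f|+|f|\,|\grad\theta|$. So \eqref{eq-qm} gives
\[
 \int_{\eta\ge t}|\grad f|^p\,dx\le2^{p-1}Q\int_{at<\eta<t}
 \Bigl(|\grad f|^p+\frac{|f|^p|\grad\eta|^p}{(1-a)^pt^p}\Bigr)\,dx .
\]
Multiply by $pt^{p-1}$ and integrate over $t>0$. Since $p\log(1/a)\le a^{-p}-1$, we get
\[
 \int\eta^p|\grad f|^p\,dx\le\frac12\int\eta^p|\grad f|^p\,dx
 +\frac1{2(1-a)^p}\int|f|^p|\grad\eta|^p\,dx .
\]
This is \eqref{eq-Cacc} with $K=1/(1-a)\le CQ$.
\end{proof}

For the converse we need cutoff functions that are merely Sobolev.
As $f$ may be unbounded, we use a commutator argument of
DiPerna--Lions type~\cite{DL}.

\begin{lem}\label{lem-cutoff}
If \eqref{eq-Cacc} holds for all $\eta\in C_0^\infty(\Om)$, then it holds for every bounded
nonnegative $\eta\in\Wp_0(\Om)$ such that $f$ is bounded on $\{\eta\ne0\}$.
\end{lem}

\begin{proof}
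Assume first that $\eta$ has compact support in $\Om$, and let a subscript $\de$ denote
convolution with a standard mollifier $\varrho_\de$. For $h\in\Wp(\R^n)$ set
\[
 T_\de h(x)=h(x)\grad\eta_\de(x)-\grad(h\eta)_\de(x)
 =\int(h(x)-h(y))\eta(y)\grad\varrho_\de(x-y)\,dy .
\]
Then $\|T_\de h\|_p\le C\|\eta\|_\infty\|\grad h\|_p$. As $\de\to0$, we have
$T_\de h\to-\eta\grad h$ in $L^p$ for $h\in C_0^\infty(\R^n)$, and hence by density for
all $h\in\Wp(\R^n)$. Choose $h$ equal to $|f|$ near the support of $\eta$.
Then $h\eta\in\Wp(\R^n)$, since $h$ is bounded on $\{\eta\ne0\}$. Therefore
\[
 |f|\grad\eta_\de=T_\de h+\grad(h\eta)_\de\to|f|\grad\eta\quad\text{in }L^p,
\]
and Fatou's lemma yields \eqref{eq-Cacc} for $\eta$.

In general, take $\psi_j\in C_0^\infty(\Om)$ tending to $\eta$ in $\Wp(\Om)$.
The compactly supported functions $\min\{\eta,(\psi_j)_+\}$ also tend to $\eta$ in $\Wp(\Om)$, and they
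vanish outside $\{\eta\ne0\}$. We can thus pass to the limit once more.
\end{proof}

We now come to the main step. The cutoff is built from the competitor $v=u+\phi$ and
from $\log|\phi|$. It depends so slowly on the latter that the resulting term can be
absorbed, once we have averaged over all levels and scales.

\begin{proof}[Proof of \textup{(b) $\Rightarrow$ (a)}]
Let $\phi\in\Wp_0(\Om,\R^m)$, with $\phi\le0$ in the case of quasisubminimizers.
Put $v=u+\phi$ and $A=\{\phi\ne0\}$. We may assume that $\grad v\in L^p(A)$, and then
also $\grad u\in L^p(A)$. Let
\[
 \alpha(y)=(1-|y|)_+,\quad y\in\R^m,\qquad \beta(s)=(1-|s-1|)_+,\quad s\in\R,
\]
and let $L>0$ be a constant to be chosen below. For $k\in\R^m$ and $r>0$ define
\[
 \eta_{k,r}=\alpha\Bigl(\frac{v-k}r\Bigr)\,\beta\Bigl(\frac1L\log\frac{|\phi|}r\Bigr)
 \quad\text{in }A,
\]
and $\eta_{k,r}=0$ elsewhere. The two factors are Lipschitz functions of $v$ and $\phi$, respectively, and
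$\eta_{k,r}$ is nonzero exactly in
\[
 E_{k,r}=\{x\in\Om:|v-k|<r<|\phi|<e^{2L}r\}.
\]
In this set,
\[
 |\grad\eta_{k,r}|\le\frac{|\grad v|}r+\frac{|\grad\phi|}{L|\phi|}
 \quad\text{and}\quad |u-k|\le2|\phi|\le2e^{2L}r .
\]
Since also $0\le\eta_{k,r}\le\min\{1,|\phi|/r\}$, it follows that $\eta_{k,r}\in\Wp_0(\Om)$.
When $\phi\le0$, we have $u-k=v-k+|\phi|>0$ in $E_{k,r}$. Thus $f=u-k$ in $E_{k,r}$ in both cases, and
Lemma~\ref{lem-cutoff} gives
\begin{equation}\label{eq-kr}
 \int\eta_{k,r}^p|\grad u|^p\,dx\le K^p\int_{E_{k,r}}g^p\,dx,
 \quad\text{where }g=2e^{2L}|\grad v|+\frac2L|\grad\phi| .
\end{equation}

We integrate \eqref{eq-kr} with respect to $dk\,dr/r^{m+1}$. For every $x\in A$,
\[
 \int_0^\infty\!\!\int_{\R^m}\eta_{k,r}(x)^p\,\frac{dk\,dr}{r^{m+1}}=L\|\alpha\|_p^p\|\beta\|_p^p
 \quad\text{and}\quad
 \int_0^\infty\!\!\int_{\R^m}\chi_{E_{k,r}}(x)\,\frac{dk\,dr}{r^{m+1}}=2L\omega_m,
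\]
where $\omega_m$ is the volume of the unit ball in $\R^m$. The factor $L$ cancels. Hence, with $C_0=C_0(p,m)$,
\[
 \|\grad u\|_{L^p(A)}\le C_0K\|g\|_{L^p(A)}
 \le C_0K\Bigl(2e^{2L}+\frac2L\Bigr)\|\grad v\|_{L^p(A)}+\frac{2C_0K}L\|\grad u\|_{L^p(A)} .
\]
Choosing $L=4C_0K$ and absorbing the last term, we obtain
\[
 \|\grad u\|_{L^p(A)}\le(Le^{2L}+1)\|\grad v\|_{L^p(A)}\le e^{3L}\|\grad v\|_{L^p(A)} .
\]
So \eqref{eq-qm} holds with $Q=e^{12pC_0K}$.
\end{proof}

The following form of the result will be used twice.

\begin{lem}\label{lem-D}
Let $u\in\Wp\loc(\Om)$ be continuous. Assume that for every $k\in\R$, with $v=u-k$ and $D=\{x\in\Om:v(x)>0\}$,
\begin{equation}\label{eq-D}
 \int_D\eta^p|\grad v|^p\,dx\le K^p\int_Dv^p|\grad\eta|^p\,dx
 \quad\text{for all }0\le\eta\in C_0^\infty(D).
\end{equation}
Then $u$ is a $Q$-quasisubminimizer, with $Q$ depending only on $p$ and $K$.
\end{lem}

\begin{proof}
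By mollification, \eqref{eq-D} holds for nonnegative $\eta\in\Wp(D)$ with compact support in $D$.
Given $\eta\in C_0^\infty(\Om)$, apply it to $|\eta|\min\{(v-\de)_+/\de,1\}$. The $L^p$-norm of
the additional term on the right is at most $2\|\eta\grad v\|_{L^p(\{\de<v<2\de\})}$, which tends to $0$ as $\de\to0$.
Thus \eqref{eq-Cacc} holds for $f=v_+$, and we can use (b) $\Rightarrow$ (a).
\end{proof}

\section{A differential inequality for quasiminimizers}\label{sect-div}

Here we complete the proof of Theorem~\ref{thm-main}. The duality between Hardy-type
inequalities and Riccati-type inequalities that we use is well known, see e.g.\
Jaye--Maz'ya--Verbitsky~\cite{JMV}. We give a direct argument, since our weight is degenerate.

\begin{proof}[Proof of \textup{(b) $\Leftrightarrow$ (c)}]
Fix $k$, let $f$ be as in Section~\ref{sect-conv}, and put $W=K|f|$.
Let $\mathcal{C}$ consist of the functions $\psi=\eta^p$, where $\eta\ge0$ is Lipschitz with compact support in $\Om$.
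This is a convex cone. For $\sigma\in L^{p'}\loc(\Om,\R^n)$ and compactly supported Lipschitz $\psi\ge0$ set
\[
 F(\sigma,\psi)=-\int\bigl(W\sigma\cdot\grad\psi+(|\grad f|^p+(p-1)|\sigma|^{p'})\psi\bigr)\,dx .
\]
Then $F$ is linear in $\psi$, and concave and weakly upper semicontinuous in $\sigma$.
Condition (c) says that some $\sigma$ satisfies $F(\sigma,\psi)\ge0$ for all nonnegative
$\psi\in C_0^\infty(\Om)$, and hence for all $\psi\in\mathcal{C}$. By Young's inequality,
\begin{equation}\label{eq-Young}
 \sup_\sigma F(\sigma,\eta^p)=\int W^p|\grad\eta|^p\,dx-\int\eta^p|\grad f|^p\,dx .
\end{equation}
Indeed, the supremum is approached by $\sigma=-(W/\eta)^{p-1}|\grad\eta|^{p-2}\grad\eta\,\chi_{\{\eta>\de\}}$
as $\de\to0$. Thus (c) implies (b).

Now assume (b). Every nonnegative $\psi\in C_0^\infty(\Om)$ is the $C^1$-limit of
$((\psi+\de)^{1/p}-\de^{1/p})^p\in\mathcal{C}$ as $\de\to0$. By separability, there are
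$\psi_1,\psi_2,\ldots\in\mathcal{C}$ such that each such $\psi$ is a $C^1$-limit
of functions $\psi_i$ supported in a common compact set. For $N\ge1$, the set
\[
 Y=\{y\in\R^N:\text{there is }\sigma\text{ with }y_i\le F(\sigma,\psi_i)\text{ for all }i\le N\}
\]
is convex. We claim that it contains $(-1/N,\ldots,-1/N)$. Otherwise, separation gives $\lambda\ne0$ with
$\lambda\cdot y\le-\sum_i\lambda_i/N$ on $Y$. Since $Y$ is preserved when coordinates are decreased, all $\lambda_i\ge0$. But then
$\sup_\sigma F(\sigma,\sum_i\lambda_i\psi_i)<0$, contradicting \eqref{eq-Young} and (b).

Hence there are fields $\sigma^N$ with $F(\sigma^N,\psi_i)\ge-1/N$ for $i\le N$.
By H\"older's inequality, $\int|\sigma^N|^{p'}\psi_i\,dx$ is bounded in $N$ for each $i$, so a subsequence
converges weakly in $L^{p'}\loc(\Om,\R^n)$. Its limit $\sigma$ satisfies $F(\sigma,\psi_i)\ge0$ for all $i$, and (c) follows.
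\end{proof}

\section{Capacitary and ball conditions}\label{sect-cap}

In this section we prove Theorem~\ref{thm-branch}. We first collect some tools.

An open set $A\Subset\Om$ contained in $\{x\in G\cap\Om:u(x)>k\}$ is a union of components of that set
if and only if $u=k$ on $G\cap\partial A$. A branch $f=(u-k)\chi_A$ is therefore
continuous in $G$. Moreover, $f\in\Wp(G)$ with $\grad f=\chi_A\grad u$, because for $\de>0$ the function $(f-\de)_+$
locally equals either $(u-k-\de)_+$ or $0$. Restrictions of $f$ to open subsets of $G$ are branches, and so is
$(f-\kappa)_+$ for $\kappa\ge0$.

For an open set $G\ne\R^n$ write $d=\dist(\,\cdot\,,\R^n\setm G)$. By a \emph{Whitney covering} of $G$ we mean a covering by balls
$B_j=B(z_j,r_j)$, with $r_j=d(z_j)/10$, such that the balls $\frac15B_j$ are pairwise disjoint.
The balls $8B_j$ then have bounded overlap.
Lewis~\cite{Lewis} proved that if $\R^n\setm G$ is uniformly $p$-fat, then Hardy's inequality
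\begin{equation}\label{eq-Hardy}
 \int_G\Bigl(\frac{|\psi|}d\Bigr)^p\,dx\le C\int_G|\grad\psi|^p\,dx,\quad\psi\in\Wp_0(G),
\end{equation}
holds with $C=C(n,p,c_0)$. For $p>n$ it holds in every open $G\ne\R^n$, with $C=C(n,p)$.

\begin{proof}[Proof of Theorem~\ref{thm-branch}]
\emph{Step 1. Quasisubminimizers satisfy \eqref{eq-cap}.}
Let $f=(u-k)\chi_A$ be a branch in $G$, and let $\zeta$ be admissible for $\cp_p(E,G)$, with $0\le\zeta\le1$.
We repeat the proof of (a) $\Rightarrow$ (b) in Section~\ref{sect-conv} with $\eta=\zeta$. The test functions
$-\theta f$ therein are nonpositive and supported in the compact subset
$\overline A\cap\{\zeta\ge at\}$ of $G\cap\Om$, so they are admissible in \eqref{eq-qm}. We obtain
$\int\zeta^p|\grad f|^p\,dx\le K^p\int f^p|\grad\zeta|^p\,dx$, which gives \eqref{eq-cap}.

\smallskip
\emph{Step 2. Condition \eqref{eq-cap} implies that $u$ is a quasisubminimizer.}
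We verify \eqref{eq-D} with a new constant. Let $k$, $v$, $D$ and $\eta$ be as in Lemma~\ref{lem-D}, and put
\[
 I=\int_D\eta^p|\grad v|^p\,dx\quad\text{and}\quad J=\int_Dv^p|\grad\eta|^p\,dx .
\]
Let $\Lambda>4$ and $0<\de<\frac12$ be constants to be chosen below. For $t,M>0$ consider the following subsets of $D$:
\begin{align*}
 A&=\{\eta>t,\ M/\Lambda<v<M\},\\
 E&=\{\eta\ge2t,\ 2M/\Lambda\le v\le M/2\},\\
 \Sigma&=\{\eta\ge t,\ v=M\}\cup\{\eta=t,\ M/\Lambda\le v\le M\}.
\end{align*}
The sets $E\subset A$ and $\Sigma$ are compact, and $\partial A\subset\Sigma\cup\{v=M/\Lambda\}$. Hence
$f=(v-M/\Lambda)\chi_A$ is a branch in $G=\R^n\setm\Sigma$, with $f\le M$.

To estimate $\cp_p(E,G)$, choose piecewise linear functions with values in $[0,1]$ as follows:
\begin{itemize}
\item $\alpha_1=0$ on $[0,\frac12]$, $\alpha_1=1$ on $[1,\infty)$ and $|\alpha_1'|\le2$;
\item $\beta_1(1)=1$, $\beta_1=0$ outside $(\frac12,2)$ and $|\beta_1'|\le2$;
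\item $\alpha_2(s)=(1-|s-1|/\de)_+$;
\item $\beta_2=1$ on $[1/\Lambda,1]$, $\beta_2=0$ outside $(1/(2\Lambda),2)$ and $|\beta_2'|\le2\Lambda$.
\end{itemize}
Let $\zeta_i=\alpha_i(\eta/t)\beta_i(v/M)$ in $D$ and $\zeta_i=0$ elsewhere, $i=1,2$.
Then $\zeta=(1-\zeta_1)(1-\zeta_2)$ equals $1$ on $E$ and $0$ on $\Sigma$. So \eqref{eq-cap} gives
\begin{equation}\label{eq-tM}
 \int_E|\grad v|^p\,dx\le K^p\int(M|\grad\zeta_1|+M|\grad\zeta_2|)^p\,dx .
\end{equation}
Here
\begin{align*}
 M|\grad\zeta_1|&\le4\Bigl(|\grad v|\chi_{\{\eta>t/2\}}
   +\frac{v|\grad\eta|}t\chi_{\{t/2<\eta<t\}}\Bigr)\chi_{\{M/2<v<2M\}},\\
 M|\grad\zeta_2|&\le2\Lambda\Bigl(|\grad v|+\frac{v|\grad\eta|}{\de t}\Bigr)
   \chi_{\{|\eta-t|<\de t\}}\chi_{\{M/(2\Lambda)<v<2M\}} .
\end{align*}
We integrate \eqref{eq-tM} over $t,M>0$ with respect to $pt^{p-1}\,dt\,dM/M$.
The left-hand side becomes $2^{-p}I\log(\Lambda/4)$. On the right, note that for fixed $\eta>0$ the set
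$\{t:|\eta-t|<\de t\}$ has measure at most $C\de\eta^p$ with respect to $pt^{p-1}\,dt$, and at most $C\de$ with
respect to $dt/t$. Thus, with $C=C(p)$,
\[
 I\log\frac\Lambda4\le CK^p\bigl(I+J+\Lambda^p\log(4\Lambda)\,(\de I+\de^{1-p}J)\bigr).
\]
Choose $\Lambda$ so that $\log(\Lambda/4)=2CK^p+1$, and then $\de$ so that
$\de\Lambda^p\log(4\Lambda)\le1$. As $I<\infty$, we get $I\le C(p,K)J$, and Lemma~\ref{lem-D} applies.

\smallskip
\emph{Step 3. For $p>n$, conditions \eqref{eq-cap} and \eqref{eq-ball} are equivalent.}
Taking $E=\overline B$ and $G=2B$ in \eqref{eq-cap} gives \eqref{eq-ball}.
Conversely, assume \eqref{eq-ball}, and let $f$ be a branch in $G$ with $M=\sup_Gf$. Then
\[
 \int_{B(x,r)}|\grad f|^p\,dy\le CM^pr^{n-p}\quad\text{whenever }B(x,2r)\subset G.
\]
If $G=\R^n$, letting $r\to\infty$ shows that $\grad f=0$. Otherwise, take a Whitney covering of $G$ and
let $0\le\zeta\le1$ be admissible for $\cp_p(E,G)$. Multiplying $\zeta$ by a cutoff function for $B(0,R)$ produces an
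error of order $R^{n-p}\to0$, so \eqref{eq-Hardy} holds for $\psi=\zeta$.
If $B_j$ meets $E$, then $\sup_{B_j}\zeta=1$, and Morrey's inequality gives
\[
 r_j^{n-p}\le C\int_{B_j}\Bigl(\frac{\zeta^p}{r_j^p}+|\grad\zeta|^p\Bigr)\,dx .
\]
Summing over these $j$, we obtain
\[
 \int_E|\grad f|^p\,dx\le CM^p\int_G\Bigl(\frac{\zeta^p}{d^p}+|\grad\zeta|^p\Bigr)\,dx
 \le CM^p\int_G|\grad\zeta|^p\,dx . \qedhere
\]
\end{proof}

\section{Changing the exponent}\label{sect-exp}

We now turn to Theorem~\ref{thm-exp}, and use continuous representatives throughout.
Note that the branches of $u$ do not depend on the exponent.

\begin{proof}[Proof of Theorem~\ref{thm-exp}\,\textup{(a)}]
It suffices to consider a quasisubminimizer $u$. By Theorem~\ref{thm-branch} it satisfies \eqref{eq-ball}.
For $n<q\le p$, H\"older's inequality gives \eqref{eq-ball} with exponent $q$, and we conclude by
Theorem~\ref{thm-branch} again.

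To treat $q>p$, let $f$ be a branch in $2B$, where $B$ has radius $r$. Let $B'$ be a ball of radius $r'$ with $2B'\subset2B$.
Then $f-\inf_{2B'}f$ is a branch in $2B'$. With $s=(n+p)/2$, \eqref{eq-ball} and Morrey's inequality give
\[
 \biggl(\frac1{|B'|}\int_{B'}|\grad f|^p\,dx\biggr)^{1/p}\le\frac{K'}{r'}\osc_{2B'}f
 \le C\biggl(\frac1{|2B'|}\int_{2B'}|\grad f|^s\,dx\biggr)^{1/s}.
\]
By Gehring's lemma \cite[Chapter~6]{Giusti}, there is $\eps=\eps(n,p,K')>0$ such that for $p<q<p+\eps$ and $x\in B$,
\[
 \biggl(\frac1{r^n}\int_{B(x,r/4)}|\grad f|^q\,dy\biggr)^{1/q}
 \le C\biggl(\frac1{r^n}\int_{B(x,r/2)}|\grad f|^p\,dy\biggr)^{1/p}\le\frac Cr\sup_{2B}f .
\]
Covering $B$ by boundedly many balls $B(x,r/4)$ gives \eqref{eq-ball} with exponent $q$.
Also $u\in W^{1,q}\loc(\Om)$, since $u-k$ is a branch in any ball compactly contained in $\Om$ when $k$ is
sufficiently negative. Theorem~\ref{thm-branch} now applies with exponent $q$.
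\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exp} for $\infty$-harmonic functions]
Such a function $u$ is locally Lipschitz and obeys comparison with cones, see
Crandall--Evans--Gariepy~\cite{CEG}. That is, if $V\Subset\Om$ is open, $x\notin V$ and
$u(y)\le a+b|y-x|$ on $\partial V$, then the same inequality holds in $V$.

Let $f=(u-k)\chi_A$ be a branch in $2B$, where $B$ has radius $r$, and let $M=\sup_{2B}f$.
For $x\in A\cap B$ put $V=(A\cap B(x,r))\setm\{x\}$. At a point $y\in\partial V\setm\{x\}$, either $u(y)=k<u(x)$, or
$|y-x|=r$ and $u(y)\le k+M$. Hence $u(y)\le u(x)+M|y-x|/r$ on $\partial V$, and thus in $V$.
It follows that $|\grad f|\le M/r$ a.e.\ in $B$. So \eqref{eq-ball} holds with $K'=1$ for every exponent $q$.
The same is true for $-u$, and Theorem~\ref{thm-branch} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-Dir}]
For $\de>0$, the function $\phi_\de=(g-u-\de)_+-(u-g-\de)_+$ belongs to $W^{1,q}(\Om)$ and has compact support.
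Since $\grad(u+\phi_\de)=\grad g$ on $\{\phi_\de\ne0\}$, Theorem~\ref{thm-exp} gives
\[
 \int_{|u-g|>\de}|\grad u|^q\,dx\le Q'\int_{|u-g|>\de}|\grad g|^q\,dx .
\]
Let $\de\to0$ and use that $\grad u=\grad g$ a.e.\ on $\{u=g\}$. This proves the estimate, and then
$\phi_\de\to g-u$ in $W^{1,q}(\Om)$.
\end{proof}

For $p\le n$ balls do not suffice, and we perturb the Caccioppoli inequality itself.
Changing the weight in a Hardy inequality by a small power is an idea used by Koskela--Zhong~\cite{KZ}.
We also need the interior H\"older estimate, Harnack inequality and higher integrability
for quasiminimizers, see \cite[Chapters~6 and~7]{Giusti}.

\begin{proof}[Proof of Theorem~\ref{thm-exp}\,\textup{(b)}]
Fix $k$ and let $v$ and $D$ be as in Lemma~\ref{lem-D}. By that lemma, applied to $\pm u$, it suffices to
prove \eqref{eq-D} with exponent $q$. If $D=\R^n$, then $u$ is constant by Harnack's inequality, so
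we assume that $D\ne\R^n$.

\smallskip
\emph{Step 1. The set $\R^n\setm D$ is uniformly $p$-fat.}
Let $x\notin D$ and $r>0$. If $\overline{B(x,r/2)}$ contains a point outside $\Om$, we use the fatness of $\R^n\setm\Om$
at that point. Otherwise, by the minimum principle, each sphere $S_s=\partial B(x,s)$ with $r/4<s<r/2$ meets $\R^n\setm D$.
Let $\zeta$ be admissible for $\cp_p(\overline{B(x,r)}\setm D,B(x,2r))$. As $p>n-1$, Morrey's inequality on $S_s$ gives
$r^{n-1}\le C\int_{S_s}(|\zeta|^p+r^p|\grad\zeta|^p)$ for a.e.\ such $s$. Integrating in $s$ and using the Friedrichs inequality, we get
$\int|\grad\zeta|^p\,dx\ge r^{n-p}/C$.

\smallskip
\emph{Step 2. A discrete inequality.}
Take a Whitney covering of $D$, and write $i\sim j$ if $2B_i\cap2B_j\ne\emptyset$. In that case $r_i$ and $r_j$ are comparable and
$B_i\subset7B_j$. By Harnack's inequality, $v$ is comparable to $v_j:=v(z_j)$ in $8B_j$. Put $\mu_j(q)=v_j^qr_j^{n-q}$. We claim that for $q$ close to $p$,
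\begin{equation}\label{eq-disc}
 \sum_j\mu_j(q)b_j^q\le C\sum_j\mu_j(q)\sum_{i\sim j}|b_i-b_j|^q
\end{equation}
for all finitely supported sequences $b_j\ge0$.

First let $q=p$. Take a Lipschitz partition of unity $\{\phi_j\}$ subordinate to $\{2B_j\}$, with $|\grad\phi_j|\le C/r_j$,
and let $\eta=\sum_jb_j\phi_j$. By Step~1 we can apply \eqref{eq-Hardy} to $\eta v$. Together with \eqref{eq-Cacc}, this gives
\[
 \int_D\Bigl(\frac{\eta v}d\Bigr)^p\,dx\le C\int_Dv^p|\grad\eta|^p\,dx .
\]
Since $|\eta-b_j|+r_j|\grad\eta|\le C\sum_{i\sim j}|b_i-b_j|$ in $B_j$, \eqref{eq-disc} follows for $q=p$.

Next let $|q-p|<\min\{1,p-1\}$. We apply the case just proved to $a_j=b_j^{q/p}(v_j/r_j)^{(q-p)/p}$, for which
$\mu_j(p)a_j^p=\mu_j(q)b_j^q$. For $i\sim j$, the quotients $v_i/r_i$ and $v_j/r_j$ are comparable, so
\[
 \mu_j(p)|a_i-a_j|^p\le C\mu_j(q)\bigl(|q-p|^pb_i^q+|b_i^{q/p}-b_j^{q/p}|^p\bigr),
\]
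with $C$ independent of $q$. By homogeneity and continuity, for every $\de>0$,
\[
 |b_i^{q/p}-b_j^{q/p}|^p\le\de(b_i^q+b_j^q)+C(\de,p,q)|b_i-b_j|^q .
\]
Each $j$ has boundedly many neighbours $i$, and $\mu_i(q)$ is comparable to $\mu_j(q)$ for these. If $|q-p|<\eps$ and $\de$ and $\eps$ are small,
the terms containing $b_i^q$ and $b_j^q$ can therefore be absorbed. This proves \eqref{eq-disc}.

\smallskip
\emph{Step 3. Return to integrals.}
Decrease $\eps$ if necessary. Higher integrability, the Caccioppoli inequality on balls and the H\"older estimate show that
$u\in W^{1,q}\loc(\Om)$ and that, for some $\gamma>0$,
\begin{equation}\label{eq-Morrey}
 \int_{B_j\cap B(y,t)}|\grad v|^q\,dx\le Cv_j^qt^{n-q}\Bigl(\frac t{r_j}\Bigr)^{\gamma q},
 \quad y\in\R^n,\ 0<t\le2r_j .
\end{equation}
Let $0\le\eta\in C_0^\infty(D)$, let $b_j$ be its mean value over $B_j$, and put $t_l=2^{1-l}r_j$.
The Poincar\'e inequality and telescoping give
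\[
 |\eta(x)-b_j|\le C\sum_{l=0}^\infty\biggl(t_l^{q-n}\int_{B(x,t_l)}|\grad\eta|^q\,dy\biggr)^{1/q},
 \quad x\in B_j .
\]
By Minkowski's inequality, Fubini's theorem and \eqref{eq-Morrey},
\[
 \bigl\|(\eta-b_j)\grad v\bigr\|_{L^q(B_j)}\le Cv_j\sum_{l=0}^\infty2^{-l\gamma}\|\grad\eta\|_{L^q(3B_j)} .
\]
Using \eqref{eq-Morrey} once more, we get
\[
 \int_{B_j}\eta^q|\grad v|^q\,dx\le C\mu_j(q)b_j^q+C\int_{3B_j}v^q|\grad\eta|^q\,dx .
\]
The Poincar\'e inequality also gives $\mu_j(q)|b_i-b_j|^q\le C\int_{7B_j}v^q|\grad\eta|^q\,dx$ for $i\sim j$.
Summing over $j$ and using \eqref{eq-disc}, we obtain \eqref{eq-D} with exponent $q$.
\end{proof}

\section{Sharpness of the ranges}\label{sect-ex}

We end with two examples, in which $n\ge2$. The first one is among the power-type functions treated in~\cite{BBpower}.

\begin{example}
The function $u(x)=|x|$ is $\infty$-harmonic in $\Om=\R^n\setm\{0\}$. As we saw in Section~\ref{sect-exp},
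$\pm u$ satisfy \eqref{eq-ball} for every exponent, and $u$ is a quasiminimizer with every exponent greater than $n$.
For $1<q\le n$ the origin has zero $q$-capacity, so $\phi=(1-|x|)_+\in W^{1,q}_0(\Om)$.
Since $u+\phi$ is constant on $\{\phi\ne0\}$, $u$ is not a quasisuperminimizer with exponent $q$.
Hence neither $p>n$ in Theorem~\ref{thm-branch} nor $q>n$ in Theorem~\ref{thm-exp}\,(a) can be relaxed.
\end{example}

\begin{example}
Let $p\in\{2,\ldots,n\}$ and write $x=(x',x'')\in\R^p\times\R^{n-p}$. The function $u=-\log|x'|$ is $p$-harmonic in
$\{x'\ne0\}$. We claim that it is not a quasiminimizer with any exponent $q\ne p$.

We test \eqref{eq-Cacc}, with exponent $q$, using $\eta=\eta_1(x')\eta_2(x'')$. Here $\eta_2$ is a fixed bump function supported in $\{|x''|<1\}$, omitted if $p=n$.
The factor $\eta_1$ is a standard cutoff function supported in $\{\de<|x'|<1\}$ and equal to $1$ for $2\de\le|x'|\le\frac12$.
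Let $k$ be large and $\varrho=e^{-k}$.

If $q<p$, take $f=(u-k)_+$ and let $\de\to0$. The contribution of $\grad\eta_1$ is
$O(\de^{p-q}|{\log\de}|^q)$, so we get $\varrho^{p-q}\le CK^q\varrho^p$.
If $q>p$, take $f=(k-u)_+$ and $\de=\varrho/2$, which gives $\varrho^{p-q}\le CK^qk^q$.
In both cases, letting $k\to\infty$ shows that no $K$ works.

For $p=n$, this shows that the fatness assumption in Theorem~\ref{thm-exp}\,(b) cannot be dropped.
Now let $p=2$ and $n\ge3$. The compact sets $\{\de\le|x'|\le1,\ |x''|\le1\}$ have connected complements.
By Runge's theorem for harmonic functions \cite[Chapter~2]{AG}, $u$ is a $C^1$-limit of harmonic polynomials on each of them.
The computations above then show that, for any $q\ne2$, the harmonic functions in $B(0,2)$ are not all $Q'$-quasiminimizers with
exponent $q$ for a common $Q'$. Thus Theorem~\ref{thm-exp}\,(b) fails for $p=2\le n-1$, even in a ball.
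\end{example}

\end{document}
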